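\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbf F}
\def\M{\mathbf M}
\def\C{\mathbf C}
\def\V{\mathcal V_n(M)}
\def\ind{\operatorname{index}}

\title[Morse index of min-max minimal hypersurfaces]{A short proof of the Morse index bound for min-max minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marques and Neves showed that the Almgren--Pitts construction with $k$ parameters yields a minimal hypersurface of Morse index at most $k$.

We give a short proof, by carrying the pull-tight procedure to second order. Beyond the classical existence and regularity theory, it uses only Taylor's formula, general position and a convergent series.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Almgren \cite{almgren,almgren-varifolds}, Pitts \cite{pitts} and Schoen--Simon \cite{schoen-simon}, the width of a homotopy class of sweepouts is the area of a minimal hypersurface, counted with multiplicities. Morse theory suggests that $k$ parameters cannot account for more than $k$ unstable directions, and Marques and Neves \cite{mn-index} proved that this is so. The purpose of this paper is to give an elementary proof of their theorem.

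Throughout, $(M^{n+1},g)$ is a closed Riemannian manifold, $X$ is a finite simplicial complex of dimension $k$, and $G$ is $\Z$ or $\Z_2$. A {\it family} is a map from $X$ to the space of cycles $\mathcal Z_n(M;G)$ that is continuous in the $\F$-metric (see Section \ref{notation}). Fix a family, and let $\Pi$ consist of all families homotopic to it in the flat topology. Its {\it width} is
$$L={\bf L}(\Pi)=\inf_{\Phi\in\Pi}\max_{x\in X}\M(\Phi(x)).$$
We call $\{\Phi_i\}\subset\Pi$ a {\it min-max sequence} if $\max_x\M(\Phi_i(x))\to L$. Its {\it critical set} $\C(\{\Phi_i\})$ consists of the varifolds of mass $L$ that are subsequential limits of $|\Phi_i(x_i)|$ for some points $x_i\in X$.

A {\it minimal cycle} is a varifold $m_1|\Sigma_1|+\dots+m_N|\Sigma_N|$, where the $m_p$ are positive integers and the $\Sigma_p$ are disjoint, connected, smooth, closed, embedded minimal hypersurfaces. It is integral and stationary. The components may be one-sided, and we allow $N=0$.

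\subsection{Theorem}\label{main}{\em Suppose $3\leq n+1\leq 7$. There is a minimal cycle $V=\sum_p m_p|\Sigma_p|$ with
$$\|V\|(M)={\bf L}(\Pi)\qquad\text{and}\qquad \ind(\operatorname{spt}V)=\sum_p\ind(\Sigma_p)\leq k.$$
Moreover, such a $V$ can be found in the critical set of every min-max sequence in $\Pi$.}

\medskip

The first assertion is Theorem 1.2 of \cite{mn-index}. The second is proved there for bumpy metrics \cite[Theorem 6.1]{mn-index}; here $g$ is arbitrary. That paper also contains a separate theorem on multiplicity for one-parameter sweepouts, which we do not treat.

\subsection{Earlier proofs} In \cite{mn-index} a min-max sequence is pushed away from one hypersurface of large index by a finite-dimensional gradient flow, while being kept away from those already dealt with. For this process to reach every such hypersurface, there must be only countably many. The metric is therefore made bumpy by White's theorem \cite{white}, and the general case is recovered from Sharp's compactness theorem \cite{sharp}.

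Y. Li \cite{li}, building on Song \cite{song}, removed the need for bumpy metrics. He covers the varifolds of large index by balls and combines the corresponding gradient flows in a hierarchical deformation, built by induction on the skeleta of the parameter space. Gaudet and Talipov \cite{gaudet-talipov} have carried this method to higher codimension. For the volume spectrum there is also a route through the Allen--Cahn equation, which combines the index estimates of Hiesmayr \cite{hiesmayr} and Gaspar \cite{gaspar} with Dey's comparison theorem \cite{dey}.

\subsection{The present proof} Near a varifold with $k+1$ unstable directions, a $k$-parameter family can be moved by a prescribed amount $t(x)$, however small, so that its mass drops by $c\,t(x)^2$ up to an arbitrarily small error. The motion is along straight lines in the space of unstable directions. Countably many such neighborhoods cover all varifolds of index greater than $k$. We perform the corresponding motions one after another, the $j$-th with $t\leq 2^{-j}$, and make no attempt to coordinate them. None is needed: a cycle whose mass is still close to $L$ at the end has hardly moved at any step, so a limit of such cycles lies in none of the neighborhoods.

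Thus there are no generic metrics, no compactness theorem for minimal hypersurfaces, no gradient flows and no induction on skeleta. The usual pull-tight is obtained at the same time.

Several ingredients are borrowed. The functions $A^W$ of Section \ref{variations}, and the use of general position in $\R^{k+1}$, come from \cite{mn-index}. Covering the varifolds of large index by balls, and bounding the loss of mass below by the square of the displacement, both occur in \cite{li}. Moving a family in a negative direction of the Hessian, chosen so that the linear term does no harm, is a device of Fang and Ghoussoub \cite{fang-ghoussoub} for functionals on Hilbert spaces; see also \cite{lazer-solimini,bcjs}. What we add is the form this device takes in Lemma \ref{local}, with a freely prescribed amplitude, and the summation argument that it permits.

\medskip

Section \ref{notation} fixes notation, and Section \ref{minmax} recalls the Almgren--Pitts theorem. Section \ref{variations} defines the index of a varifold. The main argument is in Section \ref{deformation}, and Theorem \ref{main} is deduced in Section \ref{bounds}. The Appendix derives the Almgren--Pitts theorem, as we state it, from its discrete form, so that no result of \cite{mn-index} is used.

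\section{Notation}\label{notation}

We write $\mathcal Z_n(M;G)$ for the space of $n$-dimensional flat cycles of finite mass in $M$ with coefficients in $G$. The mass is $\M$ and the flat norm is $\mathcal F$. The varifold of a cycle $T$ is $|T|$, and its weight measure is $\|T\|$.

The space $\V$ of $n$-varifolds consists of the finite Radon measures on the compact bundle of unoriented tangent $n$-planes of $M$. It carries the metric
$$\F(V,W)=\sup\{V(f)-W(f):|f|\leq 1,\ \operatorname{Lip}f\leq 1\},$$
whose open balls we denote by ${\bf B}_r(V)$. The mass $\|V\|(M)$ is $1$-Lipschitz for this metric. Each set $\{V:\|V\|(M)\leq a\}$ is compact, and on it $\F$ induces the weak topology. In particular $\V$ is separable.

For cycles one sets $\F(S,T)=\mathcal F(S-T)+\F(|S|,|T|)$. We use the following standard facts \cite[Section 2.1]{pitts}:
\begin{itemize}
\item $\F(S,T)\leq 2\M(S-T)$;
\item $\M$ is lower semicontinuous in the flat topology;
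\item $\F(T_j,T)\to0$ if and only if $\mathcal F(T_j-T)\to 0$ and $\M(T_j)\to\M(T)$.
\end{itemize}

\section{Min-max theory for continuous families}\label{minmax}

From min-max theory we need only the existence and regularity theorem of Almgren, Pitts and Schoen--Simon, which gives no information on the index.

\subsection{Min-max Theorem}\label{ap}{\em Suppose $3\leq n+1\leq7$. Let $\{\Phi_i\}\subset \Pi$ be a min-max sequence whose critical set consists of stationary varifolds. Then $\C(\{\Phi_i\})$ contains a minimal cycle.}

\medskip

Pitts works with discrete maps instead of families. The routine translation is given in the Appendix.

\section{Variations and the index of a varifold}\label{variations}

Given smooth vector fields $Y_1,\dots,Y_m$ on $M$ and $v\in\R^m$, let $F_v$ be the time-one map of the flow of $\sum_a v_aY_a$. Then $F_{sv}$ is the time-$s$ map of the same flow. For $W\in\V$,
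\begin{equation}\label{push}
((F_v)_\#W)(f)=\int f\big(F_v(p),DF_v(P)\big)\,J_v(p,P)\,dW(p,P),
\end{equation}
where $J_v(p,P)$ is the Jacobian of $F_v$ along the plane $P\subset T_pM$. Put
$$A^W(v)=\|(F_v)_\#W\|(M)=\int J_v\,dW.$$
The function $J$ is smooth in $(v,p,P)$, with $J_0=1$, and $F_0={\rm Id}$. This has three consequences.
\begin{itemize}
\item[(V1)] $A^W$ is smooth, and $A^W(v)$, $\nabla A^W(v)$, $D^2A^W(v)$ are jointly continuous in $(W,v)$. This follows by differentiating under the integral.
\item[(V2)] For $|v|\leq1$ we have $\F((F_v)_\#W,W)\leq C|v|\,\|W\|(M)$, with $C$ independent of $W$. Indeed, if $|f|\leq1$ and $\operatorname{Lip}f\leq1$, the integrand in \eqref{push} differs from $f(p,P)$ by at most $C|v|$.
\item[(V3)] For cycles, $|(F_v)_\#T|=(F_v)_\#|T|$, and $(v,T)\mapsto(F_v)_\#T$ is continuous in the $\F$-metric. Flat continuity comes from the homotopy formula, and continuity of the mass from (V1).
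\end{itemize}

\subsection{Definition} Let $V\in\V$ and let $Y$ be a smooth vector field. We denote by $\delta V(Y)$ and $\delta^2V(Y)$ the first and second derivatives, at time zero, of the mass of the push-forward of $V$ by the flow of $Y$. Thus
$$\delta V\Big(\sum_a v_aY_a\Big)=\langle\nabla A^V(0),v\rangle,\qquad \delta^2V\Big(\sum_a v_aY_a\Big)=D^2A^V(0)(v,v),$$
and so $\delta^2V$ is a quadratic form. The varifold is {\it stationary} if $\delta V=0$. We let $\ind(V)$ be the supremum of the dimensions of the spaces of vector fields on which $\delta^2V$ is negative definite.

\subsection{Lemma}\label{support}{\em If $V=\sum_pm_p|\Sigma_p|$ is a minimal cycle, then $$\sum_p\ind(\Sigma_p)\leq\ind(V).$$}

\begin{proof}
Let $Q_p$ be the second variation of area of $\Sigma_p$, acting on smooth sections of the normal bundle. Let $E_p$ be a space of dimension $\ind(\Sigma_p)$ on which $Q_p$ is negative definite. Extend a basis of each $E_p$ to vector fields on $M$ that vanish near the other components. Since each $\Sigma_p$ is closed and minimal, any linear combination $Y$ of all these fields satisfies
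$$\delta^2V(Y)=\sum_pm_p\,Q_p(Y|_{\Sigma_p}).$$
As $Y|_{\Sigma_p}\in E_p$, this is negative unless all the coefficients vanish.
\end{proof}

\section{Deformation theorem}\label{deformation}

Let $\mathcal B\subset\V$ be the set of varifolds that either are not stationary or have index greater than $k$.

\subsection{Lemma}\label{local}{\em For each $V\in\mathcal B$ there are $r,c>0$ with the following property. Let $\Phi$ be a family, let $\eta>0$, and let $t:X\to[0,1]$ be a continuous function with $t(x)=0$ whenever $|\Phi(x)|\notin{\bf B}_r(V)$. Then there is a family $\Psi$, homotopic to $\Phi$ in the $\F$-topology, such that for all $x\in X$
\begin{itemize}
\item[(a)] $\F(|\Psi(x)|,|\Phi(x)|)\leq t(x)$;
\item[(b)] $\M(\Psi(x))\leq\M(\Phi(x))-c\,t(x)^2+\eta$.
\end{itemize}}

\begin{proof}
Suppose first that $\ind(V)>k$. Choose $Y_1,\dots,Y_{k+1}$ so that $D^2A^V(0)$ is negative definite. Multiplying these fields by $\lambda>0$ replaces $F_v$ with $F_{\lambda v}$. Taking $\lambda$ small and using (V1) and (V2), we obtain $r,c>0$ such that
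\begin{equation}\label{normalized}
\F((F_v)_\#W,W)\leq|v|\qquad\text{and}\qquad D^2A^W(v)\leq-2c\,{\rm Id}
\end{equation}
for all $W\in{\bf B}_r(V)$ and $|v|\leq1$. For these $W$ and $v$, Taylor's formula gives
\begin{equation}\label{taylor}
A^W(v)\leq\|W\|(M)+\langle\nabla A^W(0),v\rangle-c|v|^2.
\end{equation}

Consider the continuous map
$$\xi:X\to\R^{k+1},\qquad \xi(x)=\nabla A^{|\Phi(x)|}(0).$$
Take a piecewise linear map within $\eta/2$ of $\xi$. Since $\dim X=k$, its image lies in finitely many affine hyperplanes, so a translation by a suitable vector of length less than $\eta/2$ makes it miss the origin. This gives a continuous $h:X\to\R^{k+1}\setminus\{0\}$ with $|h-\xi|\leq\eta$. The unit vector $u=-h/|h|$ then satisfies
$$\langle\xi,u\rangle=\langle\xi-h,u\rangle-|h|\leq\eta.$$
Define
$$\Psi(x)=(F_{t(x)u(x)})_\#\Phi(x).$$
By (V3) this is a family, and replacing $t$ with $st$, $0\leq s\leq1$, gives the homotopy. If $t(x)=0$, then $\Psi(x)=\Phi(x)$ and (a), (b) hold. Otherwise $W=|\Phi(x)|$ lies in ${\bf B}_r(V)$, and (a), (b) follow from \eqref{normalized} and \eqref{taylor} with $v=t(x)u(x)$.

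Suppose now that $V$ is not stationary. Choose a single field $Y_1$ with $\delta V(Y_1)<0$. After rescaling it as above, there are $r,c>0$ such that $\F((F_v)_\#W,W)\leq|v|$ and $(A^W)'(v)\leq-c$ for all $W\in{\bf B}_r(V)$ and $|v|\leq1$. Then $\Psi(x)=(F_{t(x)})_\#\Phi(x)$ satisfies (a) and (b), because $t\geq t^2$.
\end{proof}

\subsection{Deformation Theorem}\label{tight}{\em For every min-max sequence $\{\Phi_i\}\subset\Pi$ there is a min-max sequence $\{\Psi_i\}\subset\Pi$ such that
\begin{itemize}
\item[(i)] $\C(\{\Psi_i\})\subset\C(\{\Phi_i\})$;
\item[(ii)] every $V\in\C(\{\Psi_i\})$ is stationary and has $\ind(V)\leq k$.
\end{itemize}}

\begin{proof}
Since $\V$ is a separable metric space, $\mathcal B$ is covered by a sequence ${\bf B}_{r_j}(V_j)$, $j\geq1$, of the balls given by Lemma \ref{local}. Let $c_j>0$ be the corresponding constants. Fix continuous functions
$$\rho_j:\V\to[0,2^{-j}]\qquad\text{with}\qquad\{\rho_j>0\}={\bf B}_{r_j}(V_j).$$

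For each $i$, put $\Phi_i^0=\Phi_i$. For $j=1,\dots,i$ in turn, let $\Phi_i^j$ be the family obtained from $\Phi_i^{j-1}$ by Lemma \ref{local}, applied with $V=V_j$, with $\eta=i^{-2}$, and with the function
$$t_i^j(x)=\rho_j(|\Phi_i^{j-1}(x)|).$$
Set $\Psi_i=\Phi_i^i\in\Pi$. Summing (a) and (b) over the steps, we get for all $x\in X$
\begin{gather}
\F(|\Phi_i^l(x)|,|\Phi_i(x)|)\leq\sum_{j=1}^it_i^j(x)\qquad(0\leq l\leq i),\label{distance}\\
\M(\Psi_i(x))+\sum_{j=1}^ic_j\,t_i^j(x)^2\leq\M(\Phi_i(x))+\frac1i.\label{mass}
\end{gather}
By \eqref{mass} and the definition of $L$, $\{\Psi_i\}$ is a min-max sequence.

Let $V\in\C(\{\Psi_i\})$. Then $|\Psi_i(x_i)|\to V$ and $\M(\Psi_i(x_i))\to L$ along a subsequence, and all limits below are taken along it. Because $\limsup\M(\Phi_i(x_i))\leq L$, inequality \eqref{mass} forces
$$\lim_{i\to\infty}t_i^j(x_i)=0\quad\text{for each fixed }j.$$
Since $0\leq t_i^j\leq2^{-j}$, it follows that $\sum_{j=1}^it_i^j(x_i)\to0$.

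Now \eqref{distance} with $l=i$ shows that $|\Phi_i(x_i)|\to V$, which proves (i). For fixed $j$, \eqref{distance} with $l=j-1$ then shows that $|\Phi_i^{j-1}(x_i)|\to V$. Hence
$$\rho_j(V)=\lim_{i\to\infty}\rho_j(|\Phi_i^{j-1}(x_i)|)=\lim_{i\to\infty}t_i^j(x_i)=0.$$
So $V$ lies in none of the balls ${\bf B}_{r_j}(V_j)$. Therefore $V\notin\mathcal B$, which is (ii).
\end{proof}

\subsection{Remark} The proof of Theorem \ref{tight} uses neither the dimension of $M$ nor the codimension of the cycles. Each cycle is moved by an ambient isotopy, so the zero cycle stays fixed. Hence Theorem \ref{tight} also holds for families that vanish on a subcomplex of $X$, with homotopies relative to that subcomplex.

\section{The index bound}\label{bounds}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\{\Phi_i\}$ be any min-max sequence in $\Pi$, and let $\{\Psi_i\}$ be given by Theorem \ref{tight}. Every element of $\C(\{\Psi_i\})$ is stationary, so Theorem \ref{ap} provides a minimal cycle
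$$V=\sum_pm_p|\Sigma_p|\in\C(\{\Psi_i\})\subset\C(\{\Phi_i\}).$$
Its mass is ${\bf L}(\Pi)$. By Lemma \ref{support} and Theorem \ref{tight} (ii),
$$\sum_p\ind(\Sigma_p)\leq\ind(V)\leq k,$$
as claimed.
\end{proof}

\appendix

\section{Discrete maps and interpolation}

We state the classical results behind Theorem \ref{ap} and deduce it from them. The deduction is the usual one; compare \cite[Section 3]{mn-index}.

Identify $X$, by a homeomorphism, with a cubical subcomplex of some cube $[0,1]^d$. Let $X(q)$ be its subdivision into cubes of side $3^{-q}$, with vertex set $X(q)_0$. A {\it discrete map} is a map $\phi:X(q)_0\to\mathcal Z_n(M;G)$. Its {\it fineness} ${\bf f}(\phi)$ is the maximum of $\M(\phi(x)-\phi(y))$ over adjacent vertices. Two discrete maps are {\it homotopic with fineness $\delta$} if there is a discrete map on a subdivision of $[0,1]\times X$, of fineness less than $\delta$, whose restrictions to the two ends are the given maps composed with the nearest-vertex projections.

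The next three results are quoted. They are written for $G=\Z$ in \cite{pitts,mn-willmore}, and for $G=\Z_2$ and general $X$ in \cite{mn-infinitely}. As is standard, we use them for both groups.

\subsection{Discretization}\label{discretize}(\cite[Theorem 13.1]{mn-willmore}, \cite[Theorem 3.9]{mn-infinitely}.) {\em Let $\Phi:X\to\mathcal Z_n(M;G)$ be continuous in the flat topology, with bounded mass and with
\begin{equation}\label{concentration}
\lim_{s\to0}\ \sup_{x\in X,\,p\in M}\|\Phi(x)\|(B_s(p))=0.
\end{equation}
Then there are $q_j,l_j\to\infty$, $\delta_j\to0$ and discrete maps $\phi_j$ on $X(q_j)_0$ with ${\bf f}(\phi_j)\leq\delta_j$ such that, at every vertex $x$,
\begin{gather*}
\mathcal F(\phi_j(x)-\Phi(x))\leq\delta_j,\\
\M(\phi_j(x))\leq\delta_j+\sup\{\M(\Phi(y)):x,y\text{ lie in a common cell of }X(l_j)\}.
\end{gather*}}
The last estimate is item (i) of \cite[Theorem 13.1]{mn-willmore}.

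\subsection{Interpolation}\label{interpolate}(\cite{almgren}, \cite[Theorem 14.1]{mn-willmore}, \cite[3.5, 3.10, 3.11]{mn-infinitely}.) {\em There are $\delta_0,C_0>0$, depending only on $M$ and $d$, such that:
\begin{itemize}
\item a discrete map $\phi$ on $X(q)_0$ with ${\bf f}(\phi)<\delta_0$ has an extension $\bar\phi$ to $X$, continuous in the mass norm, with $\M(\bar\phi(x)-\bar\phi(y))\leq C_0{\bf f}(\phi)$ for $x,y$ in a common cell of $X(q)$;
\item if two discrete maps are homotopic with fineness less than $\delta_0$, these extensions are homotopic in the flat topology;
\item two flat-continuous maps on $X$ at uniform flat distance less than $\delta_0$ are homotopic in the flat topology.
\end{itemize}}

\subsection{Existence and regularity}\label{pitts}(\cite[3.13, 4.10, Chapter 7]{pitts}, \cite[Theorem 4]{schoen-simon}, in the form of \cite[Theorems 2.11 and 2.13]{mn-infinitely}.) {\em Suppose $3\leq n+1\leq7$. Let $\varphi_i$ be discrete maps on $X(q_i)_0$ with $q_i\to\infty$, ${\bf f}(\varphi_i)\to0$ and $\max\M(\varphi_i)\to L\in(0,\infty)$. Assume that every varifold of mass $L$ that is a subsequential limit of $|\varphi_i(x_i)|$, for some vertices $x_i$, is stationary. Then either one of these limits is a minimal cycle, or there are discrete maps $\varphi_i^*$, homotopic to $\varphi_i$ with fineness tending to zero, such that $\limsup_i\max\M(\varphi_i^*)<L$.}

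\begin{proof}[Proof of Theorem \ref{ap}]
If $L=0$, the critical set consists of the zero varifold. So assume $L>0$.

Every family $\Phi$ has bounded mass and satisfies \eqref{concentration}. Otherwise, by compactness of $X\times M$ and $\F$-continuity, some $\|\Phi(x)\|$ would have an atom, which is impossible for a rectifiable $n$-cycle. Let $\phi_j$ be given by \ref{discretize}. If vertices $x_j\in X(q_j)_0$ converge to $x$ along a subsequence, then $\phi_j(x_j)\to\Phi(x)$ in the flat topology and $\limsup\M(\phi_j(x_j))\leq\M(\Phi(x))$. By the facts listed in Section \ref{notation}, $\F(\phi_j(x_j),\Phi(x))\to0$. With \ref{interpolate} and the compactness of $X$, this shows that $\bar\phi_j\to\Phi$ uniformly in the $\F$-metric.

Applying this to each $\Phi_i$, we choose discrete maps $\varphi_i$ on $X(q_i)_0$, with $q_i\geq i$, such that
$${\bf f}(\varphi_i)+\max_{x\in X}\F(\bar\varphi_i(x),\Phi_i(x))<\min\{\delta_0,1/i\}.$$
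By \ref{interpolate}, $\bar\varphi_i\in\Pi$, and so
$$L-C_0/i\leq\max\M(\varphi_i)\leq\max\M(\Phi_i)+1/i.$$
Hence $\max\M(\varphi_i)\to L$. Every subsequential limit of $|\varphi_i(x_i)|$ of mass $L$ belongs to $\C(\{\Phi_i\})$ and is therefore stationary. So \ref{pitts} applies. Under its second alternative, \ref{interpolate} would give $\bar\varphi_i^*\in\Pi$ and $\max\M(\bar\varphi_i^*)<L$ for large $i$, contrary to the definition of $L$. The first alternative therefore holds, and $\C(\{\Phi_i\})$ contains a minimal cycle.
\end{proof}

\end{document}
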